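\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cuffs}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\foot}{foot}

\title[Homology of QF subsurfaces via a nerve]{Homology of quasi-Fuchsian subsurfaces via the nerve of an open cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Markovic proved that in a closed hyperbolic $3$-manifold, each rational second homology class relative to a link of essential loops has a positive multiple carried by a connected quasi-Fuchsian surface. We give a short proof. It takes the same input from the Kahn--Markovic construction as theirs, but needs neither the good correction theory nor the panted cobordism group. Good curves and good pants label the edges and triangles of a nerve attached to an open cover of $\PSL_2(\CC)\times\PSL_2(\CC)$, and the homological part of the theorem follows because this space has finite fundamental group.
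\end{abstract}

\maketitle

\section{Introduction}\label{Sec-introduction}

In this paper, we give a short proof of the theorem of Liu and Markovic \cite{LM} on connected quasi-Fuchsian subsurfaces with prescribed boundary and homology class. We begin with its two best known special cases.

\begin{corollary}\label{closedCase}
If $M$ is a closed hyperbolic $3$-manifold and $\alpha\in H_2(M;\QQ)$, then some positive integral multiple of $\alpha$ is the class of a closed connected oriented surface, immersed $\pi_1$-injectively with quasi-Fuchsian image group.
\end{corollary}

\begin{corollary}\label{boundedCase}
Let $L$ be an oriented closed $1$-manifold immersed in a closed hyperbolic $3$-manifold $M$, with no null-homotopic component. If $[L]=0$ in $H_1(M;\QQ)$, then some finite cover of $L$, of equal degree over all components, is the boundary of a compact connected oriented quasi-Fuchsian subsurface.
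\end{corollary}

As in \cite{LM}, a compact immersed surface is called \emph{quasi-Fuchsian} when it sits as an essential subsurface in a closed $\pi_1$-injectively immersed surface with quasi-Fuchsian image group. Liu and Markovic attribute the question behind Corollary \ref{closedCase} to Thurston, and the one behind Corollary \ref{boundedCase} to Calegari, who had treated curves on surfaces \cite{Cal}. The general statement is the following.

\begin{theorem}[{Liu--Markovic \cite[Theorem 1.3]{LM}}]\label{main}
Let $L$ be a finite, possibly empty, union of disjoint embedded homotopically nontrivial loops in a closed hyperbolic $3$-manifold $M$, and let $\alpha\in H_2(M,L;\QQ)$. Then a positive integral multiple of $\alpha$ is represented by a $\pi_1$-injective quasi-Fuchsian immersion
$$j:(F,\partial F)\looparrowright(M,L)$$
of a compact connected oriented surface $F$.
\end{theorem}

The proof in \cite{LM} quotes three results from the work of Kahn and Markovic on surface subgroups \cite{KM1}: the frame flow is mixing, the feet of good pants are equidistributed, and well glued good pants form quasi-Fuchsian surfaces. We quote the same three, the second in the form given by Kahn and Wright \cite{KW}. None of them concerns homology. No result of \cite{LM} or \cite{KM2} is used.

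The main difficulty is to write a homology class as a combination of good pants. Liu and Markovic do this in \cite[Sections 4--6]{LM} by extending the good pants homology of \cite{KM2}. They develop a calculus of framed segments, derive the splitting, swapping, rotation and antirotation constructions, compute a panted cobordism group from a triangular presentation of $\pi_1(M)$, and then follow second homology through all these constructions. The later treatments known to us either quote this theory, as \cite{Liu} does, or adapt its scheme, as \cite{Sun,Luo} do.

We replace all of this, and also the panted connectedness of \cite[Section 7]{LM}, by one observation. As in \cite{KM1}, two frames joined by long geodesics in each of three directions span a good pair of pants. Fix one such connection and let the two frames move. The pairs of frames for which it remains a connection form a \emph{connected} open subset of $G\times G$, where $G=\PSL_2(\CC)$. By mixing, the sets belonging to any one direction cover $G\times G$. Since $\pi_1(G)$ is finite, the three-colored nerve of these covers has no rational first homology. Its edges are good curves and its triangles are good pants, and the required statement follows from a standard exact sequence. Reading off relations in a group from a cover by connected sets is a classical idea, as in Macbeath's presentation theorem \cite{Mac}. We have not seen it applied to good pants.

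The gluing part follows earlier ideas. The use of Hall's theorem comes from \cite{KM1}. The devices of adding many copies of all good pants, passing to a double cover and merging components by \emph{hybriding} come from \cite{LM}, as does the recurrence argument which makes powers of the loops of $L$ good. We shorten this part by means of a strict Hall inequality. With it, hybriding is needed only between copies of one pair of pants, where it involves no estimate.

Section \ref{Sec-methodology} states the quoted results and divides the proof into a gluing theorem and a homological theorem. The first is proved in Section \ref{Sec-gluing}, and the second in Sections \ref{Sec-connections} and \ref{Sec-nerve}. They are combined in Section \ref{Sec-proof}. Section \ref{Sec-conclusions} contains final remarks.

\section{Methodology}\label{Sec-methodology}

In this section, we fix notation and state the two theorems from which Theorem \ref{main} will follow. Until Section \ref{Sec-proof}, $M=\Gamma\backslash\Hyp$ is closed and oriented, with $\Gamma<G=\PSL_2(\CC)$. Homology has rational coefficients. The constant $\epsilon\in(0,\frac1{10})$ is sufficiently small, and $R$ is an integer which is sufficiently large in terms of $M$ and $\epsilon$.

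\subsection{Good curves and good pants}
We use the conventions of \cite[Section 2]{KW}. An \emph{$(R,\epsilon)$-good curve}, or simply a good curve, is an oriented closed geodesic $\gamma$, possibly not primitive, whose complex length is $2h$ modulo $2\pi\ii$, where $h=h(\gamma)$ satisfies $|h-R|<\epsilon$. Its reverse $\bar\gamma$ is a different good curve. Fix one parametrizing circle for each pair $\{\gamma,\bar\gamma\}$, and let $\Lambda$ be the disjoint union of these circles. We define $H_*(M,\Lambda)$ using the mapping cylinder of $\Lambda\to M$, so there is an exact sequence
\begin{equation}\label{pairSequence}
0\longrightarrow H_2(M)\longrightarrow H_2(M,\Lambda)\stackrel{\partial}{\longrightarrow}H_1(\Lambda)\longrightarrow H_1(M).
\end{equation}
The same applies to any other closed $1$-manifold mapped to $M$.

Consider a $\pi_1$-injective map of an oriented three-holed sphere to $M$, together with an identification over $M$ of each boundary circle, or \emph{cuff}, with a component of $\Lambda$. Such data are taken up to homotopy and orientation-preserving homeomorphism. Straighten the three simple arcs between distinct cuffs to common perpendiculars, the \emph{seams}, and suppose that they have positive length. On a cuff which runs along $\gamma$, the two adjacent seams give two unit normal vectors. They differ by a complex translation along $\gamma$, the \emph{half-length}, whose double is the complex length. So the half-length is $h(\gamma)$ or $h(\gamma)+\pi\ii$. We have a \emph{good pair of pants} $\Pi$ if it is $h(\gamma)$ for all three cuffs. There are finitely many good pants. Each has a class $[\Pi]\in H_2(M,\Lambda)$, and reversing the orientation gives a good pair of pants $\bar\Pi$ with $[\bar\Pi]=-[\Pi]$.

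Let $\cuffs(\gamma)$ be the set of all cuffs of good pants which, with the boundary orientation, run along $\gamma$. A cuff $c$ remembers its pair of pants $\Pi(c)$. Let $T_\gamma=T_{\bar\gamma}$ be the unit normal bundle over the circle of $\gamma$, modulo translation by $h(\gamma)$. It is a flat torus isometric to $\CC/(h\ZZ+2\pi\ii\ZZ)$. The two normal vectors of $c\in\cuffs(\gamma)$ define a single point $\foot(c)\in T_\gamma$. Reversal of pants is a bijection $\cuffs(\gamma)\to\cuffs(\bar\gamma)$ which preserves feet.

Let $\tau_\gamma$ be the isometry of $T_\gamma$ which moves a vector a distance $1$ along $\gamma$ and rotates it by $\pi$. Cuffs $c\in\cuffs(\gamma)$ and $c'\in\cuffs(\bar\gamma)$ are \emph{compatible} if
$$\mathrm{dist}\big(\tau_\gamma(\foot(c)),\,\foot(c')\big)<\epsilon/R.$$
This relation is symmetric, since $\tau_{\bar\gamma}=\tau_\gamma^{-1}$. A \emph{good surface} is obtained from finitely many copies of good pants by gluing some pairs of compatible cuffs. It is oriented, and its class in $H_2(M,\Lambda)$ is the sum of the classes of its pants.

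\subsection{The quoted results}
The first is Moore's theorem \cite{Moo} that the frame flow, that is, right multiplication by $\mathrm{diag}(e^{t/2},e^{-t/2})$ on $\Gamma\backslash G$, is mixing for the Haar measure. The other two are as follows.

\begin{theorem}[{\cite[Theorem 2.1]{KM1}, \cite[Theorem 2.2]{KW}}]\label{quotedQF}
A closed connected good surface is $\pi_1$-injective, and its image group is quasi-Fuchsian.
\end{theorem}

For $B\subset T_\gamma$, let $B^{+\eta}$ be the open $\eta$-neighborhood of $B$, and let $B^{-\eta}$ be the set of points whose open $\eta$-neighborhood lies in $B$. Area is denoted by $|\cdot|$.

\begin{theorem}[{\cite[Theorem 3.2]{KW}}]\label{quotedFeet}
There is $q>0$, independent of $R$, such that the following holds with $\eta=e^{-qR}$. For every good curve $\gamma$ there is $\kappa>0$ such that, for all $B\subset T_\gamma$,
$$(1-\eta)\,\kappa\,|B^{-\eta}|\;\le\;\#\{c\in\cuffs(\gamma):\foot(c)\in B\}\;\le\;(1+\eta)\,\kappa\,|B^{+\eta}|.$$
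\end{theorem}

This is the counting version of \cite[Theorem 3.4]{KM1}. In \cite{KW} the height of $\gamma$ in the cusps is restricted, which is no restriction when $M$ is closed; see also \cite[Section 3]{AlA}.

\subsection{Gluing and homology}
Call two good pants \emph{linked} if they have cuffs on a common component of $\Lambda$. A \emph{cluster} is a class of the equivalence relation generated by linking. A cluster $\PP$ is closed under reversal, so
\begin{equation}\label{clusterSum}
\sum_{\Pi\in\PP}[\Pi]=0.
\end{equation}

\begin{theorem}\label{gluing}
Let $\PP$ be a cluster, and let $\beta=\sum_{\Pi\in\PP}m_\Pi[\Pi]$ with $m_\Pi\in\ZZ$. Let $\gamma_1,\dots,\gamma_p$ be a list, possibly empty and possibly with repetitions, of good curves which occur as cuffs in $\PP$, such that $\partial\beta=\sum_k[\gamma_k]$. Then there is a connected good surface $F$ of class $2\beta$ whose boundary consists of two copies of each entry of the list. Moreover, $F$ can be completed to a closed connected good surface by further gluing.
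\end{theorem}

\begin{theorem}\label{homology}
There is $\delta\in(0,\epsilon)$, independent of $R$, such that for all large $R$ some cluster $\PP$ has the following properties.
\begin{enumerate}
\item Every $(R,\delta)$-good curve occurs as a cuff in $\PP$.
\item If $\beta\in H_2(M,\Lambda)$ and $\partial\beta$ is a combination of $(R,\delta)$-good curves, then $\beta$ is a rational combination of the classes $[\Pi]$ with $\Pi\in\PP$.
\end{enumerate}
\end{theorem}

\section{Connected gluing of good pants}\label{Sec-gluing}

In this section, we prove Theorem \ref{gluing}. The cuffs of all good pants satisfy Hall's condition with room to spare, so sufficiently many copies of them can absorb any fixed balanced perturbation.

\subsection{Matching cuffs}
For $A\subset\cuffs(\gamma)$, let $A'\subset\cuffs(\bar\gamma)$ be the set of cuffs compatible with some member of $A$.

\begin{lemma}\label{strictHall}
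If $A$ is nonempty, then $A'=\cuffs(\bar\gamma)$ or $\#A'>\#A$. Moreover, the bipartite graph of compatible pairs in $\cuffs(\gamma)\sqcup\cuffs(\bar\gamma)$ is connected.
\end{lemma}

\begin{proof}
Put $r=\epsilon/R$ and $B=\tau_\gamma(\foot(A))$. Then $A'$ consists of the members of $\cuffs(\bar\gamma)$ with feet in $B^{+r}$, so we may assume $B^{+r}\ne T_\gamma$. As $T_\gamma$ is connected, some point is at distance exactly $r/2$ from $B$. For large $R$ we have $\eta<r/4$, so the disk of radius $r/4$ about this point lies in $B^{+(r-\eta)}\setminus B^{+\eta}$. Since $\cuffs(\gamma)$ and $\cuffs(\bar\gamma)$ have the same feet, Theorem \ref{quotedFeet} gives
$$\frac{\#A'-\#A}{\kappa}\;\ge\;(1-\eta)|B^{+(r-\eta)}|-(1+\eta)|B^{+\eta}|\;\ge\;\frac{\pi r^2}{16}-2\eta|T_\gamma|.$$
This is positive for large $R$, because $|T_\gamma|<2\pi(R+1)$ and $\eta=e^{-qR}$.

Now take a component of the graph. Exchanging $\gamma$ and $\bar\gamma$ if necessary, write it as $A\sqcup A'$ with $\#A\ge\#A'$. Then $A'=\cuffs(\bar\gamma)$ by the first part, and so $A=\cuffs(\gamma)$ by counting.
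\end{proof}

Let $\cuffs$ be the set of cuffs of the pants in a cluster $\PP$. It is a union of sets $\cuffs(\gamma)\sqcup\cuffs(\bar\gamma)$. For $w:\cuffs\to\ZZ$ write $w(A)=\sum_{c\in A}w(c)$, and call $w$ \emph{balanced} if $w(\cuffs(\gamma))=w(\cuffs(\bar\gamma))$ for all these $\gamma$.

\begin{lemma}\label{matching}
Let $w$ be balanced and let $n$ be sufficiently large. Then a collection containing $n+w(c)$ copies of each $c\in\cuffs$ can be divided into compatible pairs, in such a way that every compatible pair of elements of $\cuffs$ occurs.
\end{lemma}

\begin{proof}
First set aside one copy of every compatible pair. This replaces $w$ by another balanced function, so it is enough to find some division into compatible pairs. By Hall's marriage theorem, we need
$$n\,\#A+w(A)\le n\,\#A'+w(A')$$
for all nonempty $A\subset\cuffs(\gamma)$. If $A'=\cuffs(\bar\gamma)$, this holds because $w$ is balanced and $n+w\ge0$. Otherwise $\#A'>\#A$, and it holds for large $n$.
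\end{proof}

\subsection{Removing separating cuffs}
The following fact, also used in \cite{LM}, prepares for hybriding.

\begin{lemma}\label{doubleCover}
A finite graph with all valences at least two has a double cover with no separating edge.
\end{lemma}

\begin{proof}
We may assume that the graph is connected. Fix a maximal tree, and let exactly the edges outside the tree switch sheets. Each such edge forms a circuit with the tree, and the preimage of this circuit is a single circuit. A nonseparating edge lies on one of these circuits, so its lifts do not separate. A separating edge has one of these circuits on each side, by the assumption on valences. Both sides then have connected preimage, so again neither lift separates.
\end{proof}

\subsection{Proof of Theorem \ref{gluing}}
Choose $c_k\in\cuffs(\gamma_k)$ for each $k$, and put
$$w(c)=m_{\Pi(c)}-\#\{k:c_k=c\}.$$
This function is balanced because $\partial\beta=\sum_k[\gamma_k]$. For large $n$, take $n+m_\Pi$ copies of each $\Pi\in\PP$. For each $k$ leave one copy of $c_k$ free, using distinct copies of pants for distinct $k$. Glue all the other cuffs by Lemma \ref{matching}. By \eqref{clusterSum}, the resulting good surface has class $\beta$.

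Its dual graph has a vertex for each copy of a pair of pants and an edge for each glued pair of cuffs, and all valences are at least two. Pass to the double cover of the surface given by Lemma \ref{doubleCover}. This is a good surface with the required class and boundary, whose dual graph has no separating edge.

Suppose that two components contain copies of the same $\Pi$. Each of these two copies has at most one free cuff, so some cuff of $\Pi$ is glued in both. Exchange the partners of its two copies. This changes neither the free cuffs nor the list of compatible pairs in use. In the dual graph, we have deleted a nonseparating edge from each of two components, and joined the components by two new edges. There is still no separating edge, since a circuit through a deleted edge can be rerouted through the new edges and the other component.

Each such move lowers the number of components. So we reach a good surface $F$ in which, for each $\Pi\in\PP$, all copies of $\Pi$ lie in one component. Every compatible pair is used, so two pants with compatible cuffs lie in the same component. By the connectedness in Lemma \ref{strictHall}, so do any two linked pants. As $\PP$ is a cluster, $F$ is connected.

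Finally, for large $n'$, take $n'-2m_\Pi$ new copies of each $\Pi\in\PP$. Their cuffs and the free cuffs of $F$ comprise $n'-2w(c)$ copies of each $c$. Glue these by Lemma \ref{matching}, and keep the component which contains $F$. \qed

\section{Geometry of connections between frames}\label{Sec-connections}

In this section, we describe the well-connected tripods of \cite[Section 4]{KM1} by matrices, and prove the three facts about them that we need. For $z\in\CC$, put
$$a_z=\begin{pmatrix}e^{z/2}&0\\0&e^{-z/2}\end{pmatrix},\qquad
b_z=\begin{pmatrix}0&e^{z/2}\\-e^{-z/2}&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
Then $a_tb_z=b_{t+z}$, $b_z^{-1}=-b_z$ and $\rho^3=I$. The matrix $b_z\rho$ is upper triangular with diagonal entries $e^{\pm z/2}$, so
\begin{equation}\label{exactTrace}
\tr(b_z^{-1}\rho\, b_z\rho)=-\tr\big((b_z\rho)^2\big)=-2\cosh z.
\end{equation}

Let $U=U^{-1}$ be a small connected open neighborhood of $I$ in $\SL_2(\CC)$. It is chosen in Lemma \ref{threeConnections} and depends only on $\epsilon$. For $i\in\ZZ/3$, define the connected open set
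$$K_i=\rho^i\,U\,b_R\,U\rho^i.$$
We use the same letters for matrices and for their images in $G$.

To picture this, let $\Delta$ be the ideal triangle with vertices $0,1,\infty$, which $\rho$ rotates. Then $x^{-1}y\in K_i$ says that a certain spike of $x\Delta$ nearly faces a certain spike of $y\Delta$ from a distance of roughly $R$. As $i$ varies, the spikes of the two triangles are taken in opposite cyclic orders.

\subsection{Connections exist}

\begin{lemma}\label{oneConnection}
If $R$ is large in terms of $U$ and $M$, then for all $x,y\in G$ and all $i$ there is $g\in\Gamma$ with $x^{-1}gy\in K_i$.
\end{lemma}

\begin{proof}
Replacing $x$ and $y$ by $x\rho^i$ and $y\rho^{-i}$, we may assume $i=0$. We must show that $\Gamma xUa_R$ meets $\Gamma yUb_0^{-1}$. By compactness, there are finitely many nonempty open sets $O_k\subset\Gamma\backslash G$ such that every set $\Gamma xU$ contains one of them. By mixing, $O_ka_R$ meets $O_lb_0^{-1}$ for all $k,l$ once $R$ is large.
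\end{proof}

\subsection{Three connections span a good pair of pants}

\begin{lemma}\label{threeConnections}
If $U$ is small in terms of $\epsilon$, then the following holds for all large $R$. Let $k_i\in K_i$ and $A_i=k_i^{-1}k_{i+1}$ for $i\in\ZZ/3$, so that $A_0A_1A_2=I$. Then the representation of the pants group in $G$ with peripheral elements $A_0,A_1,A_2$ is faithful, its seams have positive length, and its half-lengths are within $\epsilon$ of $R$.
\end{lemma}

\begin{proof}
A pair of pants retracts to a theta graph. Hence a nontrivial element of its group is sent to a conjugate of a product $k_{i_1}^{-1}k_{i_2}\cdots k_{i_{2n-1}}^{-1}k_{i_{2n}}$, where $n\ge1$ and cyclically adjacent indices are distinct. This product is conjugate to
\begin{equation}\label{word}
(-1)^n\,b_Rs_1\,b_Rs_2\cdots b_Rs_{2n},\qquad s_l\in U\rho^{\pm1}U.
\end{equation}
Let $D=\{|z|\ge3\}\cup\{\infty\}$. We have $\rho(z)=1/(1-z)$ and $\rho^{-1}(z)=1-1/z$, so for small $U$ each $s_l$ maps $D$ into $\{|z|<2\}$. Since $b_R(z)=-e^R/z$, each $b_Rs_l$ maps $D$ into its interior. So \eqref{word} is nontrivial in $G$, and the representation is faithful.

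For $A_i$ itself, \eqref{word} reads $-b_R\,s\,b_R\,s'$ with $s,s'\in U\rho\,U$. Hence
$$\tr A_i=-e^R\big(s_{21}s'_{21}+O(e^{-R})\big),$$
where the lower left entries $s_{21}$ and $s'_{21}$ are close to $1$. For small $U$ and large $R$, it follows that $\tr A_i=-2\cosh h_i$ with $|h_i-R|<\epsilon$. Thus $A_i$ has complex length $2h_i$.

Expanding $\tr(A_iA_{i+1})=\tr A_{i+2}$ gives the usual hexagon formula for the complex distance $d$ between the suitably oriented axes of $A_i$ and $A_{i+1}$:
$$\cosh d=\frac{\cosh h_i\cosh h_{i+1}+\cosh h_{i+2}}{\sinh h_i\sinh h_{i+1}}
=1+2e^{h_{i+2}-h_i-h_{i+1}}\big(1+O(e^{-R})\big).$$
The real part exceeds $1$, since $3\epsilon<\pi/2$. So $\cosh d\notin[-1,1]$, and the axes are at positive distance.

The seams, and therefore the half-lengths, now depend continuously on $(k_0,k_1,k_2)$. The $i$-th half-length is $h_i$ or $h_i+\pi\ii$, and $K_0\times K_1\times K_2$ is connected, so it suffices to decide between the two at one point. Take $k_i=\rho^ib_R\rho^i$. Then the $A_i$ are real matrices with product $I$ and traces less than $-2$. Such a triple is the holonomy of a hyperbolic pair of pants, whose half-lengths are real. Hence the half-length is always $h_i$.
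\end{proof}

\subsection{Two connections realize a given curve}
Fix $\delta\in(0,\epsilon)$ such that $a_t\in U$ for all complex $t$ with $|t|<\delta$. It does not depend on $R$.

\begin{lemma}\label{twoConnections}
If $g\in\Gamma$ represents an $(R,\delta)$-good curve, then there are $x,y\in G$ with $x^{-1}y\in K_0$ and $x^{-1}gy\in K_1$.
\end{lemma}

\begin{proof}
Let $g$ have complex length $2h$ with $|h-R|<\delta$. Since $b_h=a_{h-R}b_R$, the elements $k_0=b_h$ and $k_1=\rho\, b_h\rho$ lie in $K_0$ and $K_1$. By \eqref{exactTrace}, $k_0^{-1}k_1$ also has complex length $2h$. So $g=yk_0^{-1}k_1y^{-1}$ for some $y\in G$. Put $x=yk_0^{-1}$.
\end{proof}

\section{Pantifying relative homology classes}\label{Sec-nerve}

In this section, we prove Theorem \ref{homology}. We build a $2$-complex whose edges give good curves and whose triangles give good pants, and we compare its homology with that of $M$.

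\subsection{The nerve of three covers}
Let $\mathcal W_0,\mathcal W_1,\mathcal W_2$ be three indexed covers of a space $Z$ by nonempty open sets. Their \emph{colored nerve} $N$ is the simplicial $2$-complex with a vertex for each member of each cover, in which members span a simplex if they belong to distinct covers and have a common point.

\begin{lemma}\label{nerve}
Suppose that $Z$ is a connected manifold with $H^1(Z;\QQ)=0$, and that all members of the covers are connected.
\begin{enumerate}
\item Every simplex of $N$ lies in a triangle, and any two triangles are joined by a chain of triangles in which consecutive ones share an edge. In particular, $N$ is connected.
\item $H_1(N;\QQ)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in Z$, let $N_z$ be the subcomplex spanned by the members containing $z$. It is the join of three nonempty discrete sets, so it is connected and simply connected. The complexes $N_z$ cover $N$, and a finite subcomplex of $N_z$ lies in $N_{z'}$ for all $z'$ near $z$.

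Statement (1) holds in each $N_z$, where the vertices of a triangle can be changed one at a time. So the triangles of $N_z$ all lie in one class for the relation of being joined by a chain. This class is locally constant in $z$, hence constant.

For (2), let $u$ be a rational simplicial $1$-cocycle on $N$. Given members $V,W$ and a point $z\in V\cap W$, let $u_{VW}(z)$ be the sum of $u$ along an edge path from $V$ to $W$ in $N_z$. This does not depend on the path, as $N_z$ is simply connected. The functions $u_{VW}$ are therefore locally constant, and they form a \v Cech $1$-cocycle on $Z$. The first \v Cech cohomology of any open cover injects into $H^1(Z;\QQ)=0$. Hence $u_{VW}=t_W-t_V$ for some locally constant functions $t_W:W\to\QQ$. Each $W$ is connected, so $t_W$ is a single number, and $u$ is the coboundary of $W\mapsto t_W$. Thus $H^1(N;\QQ)=0$, which gives (2).
\end{proof}

\subsection{The complex of connections}
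For $i\in\ZZ/3$ and $g\in\Gamma$, put
$$W_i(g)=\{(x,y)\in G\times G:\ x^{-1}gy\in K_i\}.$$
This open set is homeomorphic to $G\times K_i$, so it is connected. For each $i$, the sets $W_i(g)$ cover $G\times G$ by Lemma \ref{oneConnection}. Since $\pi_1(G)=\ZZ/2$, Lemma \ref{nerve} applies to the colored nerve $N$ of these three covers.

Denote the vertices of $N$ by $(i,g)$. Left multiplication by $g'\in\Gamma$ on the first factor of $G\times G$ carries $W_i(g)$ to $W_i(g'g)$. So $\Gamma$ acts on $N$, preserving colors and freely on vertices, and hence freely. The quotient $X=\Gamma\backslash N$ has three vertices $v_0,v_1,v_2$.

Orient each edge of $N$ from its vertex $(i,g)$ to its vertex $(i+1,g')$, and label it by $g^{-1}g'\in\Gamma$. Orientations and labels descend to $X$. Fix $o\in\Hyp$ and extend $(i,g)\mapsto g\cdot o$ to an equivariant map $N\to\Hyp$. The induced map $f:X\to M$ sends each edge to a based loop representing its label. The Cartan--Leray spectral sequence of the regular covering $N\to X$ \cite[Section VII.7]{Bro} gives the exact sequence
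$$H_2(X)\stackrel{f_*}{\longrightarrow}H_2(M)\longrightarrow H_1(N)_\Gamma\longrightarrow H_1(X)\stackrel{f_*}{\longrightarrow}H_1(M).$$
The middle term vanishes, so
\begin{equation}\label{comparison}
f_*\text{ is surjective on }H_2\text{ and injective on }H_1.
\end{equation}

\subsection{Proof of Theorem \ref{homology}}
Consider a triangle of $N$ with vertices $(i,g_i)$, and a point $(x,y)$ common to the three sets $W_i(g_i)$. With $k_i=x^{-1}g_iy\in K_i$, the labels of its sides are
$$g_i^{-1}g_{i+1}=y\,(k_i^{-1}k_{i+1})\,y^{-1}.$$
By Lemma \ref{threeConnections}, these are the peripheral elements of a good pair of pants. In particular, for each edge $e$ of $X$, the loop $f(e)$ is freely homotopic to a good curve $\gamma_e$. Fix one annulus $Y_e$ realizing this homotopy, with its far end identified with the circle of $\gamma_e$ in $\Lambda$. For each triangle $\sigma$ of $X$, oriented compatibly with its sides, $f(\sigma)$ and the annuli of the three sides together form a good pair of pants $\Pi_\sigma$.

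Triangles with a common edge give linked pants. So by Lemma \ref{nerve}(1), all the $\Pi_\sigma$ lie in one cluster $\PP$. By Lemma \ref{twoConnections}, every $g\in\Gamma$ which represents an $(R,\delta)$-good curve labels an edge from $v_0$ to $v_1$. This edge lies in a triangle, which proves statement (1).

Define linear maps on the rational cellular chains of $X$ by
$$\Psi(\sigma)=[\Pi_\sigma]\in H_2(M,\Lambda),\qquad \psi(e)=[\gamma_e]\in H_1(\Lambda).$$
Then $\partial\Psi=\psi\partial$. If $\zeta$ is a $2$-cycle, the annuli $Y_e$ cancel, and $\Psi(\zeta)=f_*[\zeta]$.

Now let $\partial\beta=\sum_kr_k[\gamma_k]$, where each $\gamma_k$ is $(R,\delta)$-good and is represented by $g_k\in\Gamma$. The elements $g_k$ and $g_k^{-1}$ label edges $e_k^+$ and $e_k^-$, both running from $v_0$ to $v_1$. So
$$z=\frac12\sum_kr_k\,(e_k^+-e_k^-)$$
is a $1$-cycle with $\psi(z)=\partial\beta$. The class $f_*[z]$ is the image of $\partial\beta$ in $H_1(M)$, which is zero by \eqref{pairSequence}. By \eqref{comparison}, $z=\partial\xi$ for some $2$-chain $\xi$. Then $\beta-\Psi(\xi)$ has zero boundary, so it lies in $H_2(M)$. By \eqref{comparison} again, it equals $f_*[\zeta]=\Psi(\zeta)$ for some $2$-cycle $\zeta$. Hence $\beta=\Psi(\xi+\zeta)$, which proves statement (2). \qed

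\section{Quasi-Fuchsian representatives}\label{Sec-proof}

In this section, we derive Theorem \ref{main} and its corollaries from Theorems \ref{gluing} and \ref{homology}.

\subsection{Proof of Theorem \ref{main}}
If $M$ is not orientable, we pass to its orientation cover, the preimage of $L$ and the transfer of $\alpha$. A solution there projects to a solution in $M$. So assume that $M$ is oriented, and fix $\epsilon$ and $\delta$ as above.

\medskip\noindent\textbf{Step 1}. We choose $R$. Let $L_1,\dots,L_s$ be the components of $L$, oriented so that the coefficients of $\partial\alpha$ are nonnegative. Let $\lambda_k$ be the complex length of the geodesic homotopic to $L_k$. In the compact group $\prod_k\CC/(\lambda_k\ZZ+2\pi\ii\ZZ)$, the multiples of $(2,\dots,2)$ return infinitely often to any neighborhood of $0$. So there are arbitrarily large integers $R$ for which each $L_k$ has a connected finite cover $\tilde L_k$ freely homotopic to an $(R,\delta)$-good curve $\gamma_k$. Fix such an $R$, large enough for the results of Section \ref{Sec-methodology}, and fix these homotopies. The curves $\gamma_k$ need not lie on distinct components of $\Lambda$.

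\medskip\noindent\textbf{Step 2}. We construct the surface. Put $\tilde L=\bigsqcup_k\tilde L_k$. By the five lemma, $H_2(M,\tilde L)\to H_2(M,L)$ is an isomorphism, so we regard $\alpha$ as a class in $H_2(M,\tilde L)$. The homotopies induce a homomorphism
$$\phi:H_2(M,\tilde L)\longrightarrow H_2(M,\Lambda),$$
which is the identity on $H_2(M)$ and acts on boundaries by $[\tilde L_k]\mapsto[\gamma_k]$. Apply Theorem \ref{homology} to $\phi(\alpha)$. After multiplying $\alpha$ by a positive integer, we may assume that $\phi(\alpha)$ is an integral combination of pants in $\PP$, and that $\partial\alpha=\sum_kn_k[\tilde L_k]$ with integers $n_k\ge0$.

Apply Theorem \ref{gluing} to $\phi(\alpha)$ and the list in which each $\gamma_k$ is entered $n_k$ times. We obtain a connected good surface $F$ and a closed connected good surface $\hat F$ completing it. After trimming a collar, $F$ is an essential subsurface of $\hat F$. By Theorem \ref{quotedQF}, the map $j:\hat F\to M$ is $\pi_1$-injective and quasi-Fuchsian.

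Assign to each $\tilde L_k$ its $2n_k$ boundary components of $F$, and move them onto $\tilde L_k$ by the fixed homotopy. Extend this to a homotopy of $j$. Now $F$ has a class $[F]\in H_2(M,\tilde L)$ with
$$\partial[F]=2\,\partial\alpha,\qquad\phi([F])=2\,\phi(\alpha).$$
The first equation shows that $[F]-2\alpha$ lies in $H_2(M)$, and the second then shows that it is zero.

\medskip\noindent\textbf{Step 3}. We make $j$ an immersion. We may assume that $j$ maps each component of $\partial F$ to a component of $L$ by a smooth covering. The bundles $T\hat F\oplus\RR$ and $TM$ are trivial, so $j$ is covered by a bundle monomorphism $T\hat F\to TM$. Since $S^2$ is simply connected, the monomorphism can be deformed to agree with $dj$ on $T\partial F$. After a homotopy fixing $j|_{\partial F}$, we may then assume that it agrees with $dj$ near $\partial F$. By Hirsch's theorem \cite{Hir}, a map of positive codimension with such a monomorphism is homotopic to an immersion relative to $\partial F$. The restriction of this immersion to $F$ is as required. \qed

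\subsection{Proof of the corollaries}
Corollary \ref{closedCase} is the case $L=\emptyset$. For Corollary \ref{boundedCase}, note that the proof above applies to an immersed $L$, with $H_2(M,L)$ defined by the mapping cylinder. Choose $\alpha$ with $\partial\alpha=[L]$. In Step 2, each component of $\partial F$ covers a component of $L$ with positive degree. The total degree is the same over all components, because $\partial[F]$ is a multiple of $[L]$. \qed

\section{Conclusions}\label{Sec-conclusions}

The homological content of Theorem \ref{main} comes from three facts. Any two frames are connected in each of three directions, the set $K_i$ of connections in one direction is connected, and $\pi_1(G)$ is finite. Mixing enters only through the first, and no rate is needed for it. The rate of mixing is used only in the quoted Theorem \ref{quotedFeet}.

Liu and Markovic also determine the integral panted cobordism group, including an invariant of order two \cite[Theorems 1.4 and 5.2]{LM}. Theorem \ref{main} does not require that result, and we have not reproved it. Nor does our argument bound the chain $\xi$ of Section \ref{Sec-nerve}, whereas the proof of the Ehrenpreis conjecture in \cite{KM2} depends on bounds of this kind. We end with two questions.

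\begin{question}
Does an averaged form of Lemma \ref{nerve} give the quantitative estimates of the good correction theorem in \cite{KM2}?
\end{question}

\begin{question}
If $M$ has cusps, Lemma \ref{oneConnection} holds only for frames of bounded height. Can a nerve built from those frames recover the results of Sun \cite{Sun}?
\end{question}

\end{document}
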